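\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\res}{res}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
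\newcommand{\adfp}{\mathbb{A}_f^p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Shp}{\Sh'_{K'}}

\title[A short proof of the exotic congruence]{A short proof of the exotic congruence for irregular weight Picard modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of S\"onne's theorem that, for $p$ inert, the Hecke eigensystem of a
  mod $p$ Picard modular form of $p$-restricted irregular weight occurs on a Shimura set, in one of
  two explicit regular weights. We view the form as a twisted symmetric differential and pull it
  back to the supersingular Fermat curves. Injectivity follows by counting zeros, and the two weights
  come from the fact that $x^{p+1} + y^{p+1} + z^{p+1}$ lies in the ideal $(x^p, y^p, z^p)$.
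  We also correct a multiplier twist in the original statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The purpose of this paper is to give a simpler proof of the \textit{exotic congruence} of
S\"onne \cite[Theorem 6.3]{sonne}. We begin with the context of that result.
Throughout, $p$ is an odd prime, $E$ is an imaginary quadratic field in which $p$ is inert, and
$\F := \overline{\F}_p$.

\subsection{The work of Kansal--Levin--Savitt and S\"onne}
Mod $p$ automorphic forms of irregular weight need not lift to characteristic $0$, so one studies
their Galois representations through congruences with forms of regular weight. One source of
congruences, going back to Serre \cite{serre}, is restriction to a stratum of the special fiber that
is governed by an inner form of the group. Kansal--Levin--Savitt \cite{KLS} apply this to
Goren--Oort strata in their work on local-global compatibility for partial weight one Hilbert
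modular forms. S\"onne \cite{sonne} found the analogue for Picard modular forms. As far as we know,
\cite{sonne} contains the only earlier proof.

\subsection{Mod $p$ Picard modular forms}
Let $\Sh_K / \F$ be the Picard modular surface, of signature $(2,1)$ and hyperspecial level at $p$.
Let $\Shp / \F$ be the Shimura set of signature $(3,0)$ with the same level away from $p$.
A weight $\lambda = (a,b,c,d)$ with $a \ge b$ defines a vector bundle $\omega(\lambda)$ on $\Sh_K$,
and it is \textit{irregular} if $c = b-2$. A representation $\rho$ of $\GL_3 \times \mathbb{G}_m$
defines a vector bundle $\omega'(\rho)$ on $\Shp$. We write $W(\mu)$ for the dual Weyl module of
highest weight $\mu$, and $L(\mu)$ for its irreducible socle.
The definitions are recalled in \S\ref{sect:shimura}.

\subsection{Main result}
\begin{theorem} \label{thm:main}
  Let $\lambda = (a,b,b-2,d)$, and suppose that $k := a-b$ satisfies $0 \le k \le p-1$ and
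  $(p,k) \ne (3,1)$. Put
  \[
    \lambda_1 = (p+b-1,\ a,\ b,\ d-1), \qquad \lambda_2 = (p+b,\ p+b-1,\ a+1,\ d-2).
  \]
  If $k \le p-2$, a mod $p$ Hecke eigensystem that appears in $H^0(\Sh_K, \omega(\lambda))$ also appears in
  $H^0(\Shp, \omega'(L(\lambda_1)))$ or in $H^0(\Shp, \omega'(W(\lambda_2)))$.
  If $k = p-1$, it appears in $H^0(\Shp, \omega'(L(\lambda_1)))$.
\end{theorem}

\begin{remark} \label{rmk:compare}
  We compare this with \cite[Theorem 6.3]{sonne}.
  \begin{enumerate}
    \item That theorem assumes $p > 3$ or $k = p-1$, so we gain the case $(p,k) = (3,0)$.
      It is phrased on flag Shimura varieties, but the spaces of sections are the same.
    \item The last coordinates of $\lambda_1$ and $\lambda_2$ are printed there as $d+2$ and $d+1$.
      The difference arises at the end of \cite[\S5.3]{sonne}, where $\det^{p+1}$ is treated as a trivial
      character of the finite unitary similitude group. It is in fact the cube of the multiplier.
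      Remark \ref{rmk:twist} shows that central characters force the values given above.
      The version without twists, \cite[Theorem 1.6]{sonne}, is unaffected.
  \end{enumerate}
\end{remark}

\subsection{Geometric Jacquet--Langlands}
The overall strategy is S\"onne's: pull back and push forward along Vollaard's correspondence
\cite{vollaard}
\[
  \Sh_K \xleftarrow{\ i\ } \cC \xrightarrow{\ \pi\ } \Shp,
\]
in which the fibers of $\pi$ are Fermat curves. In \cite{sonne} the abelian scheme over $\cC$ is built
from three successive isogenies, and its Hodge filtration is followed through each of them
using Dieudonn\'e complexes. We instead define $\cC$ as a reduced moduli space of isogenies.
The Hodge bundle can then be read off from one inclusion of lattices at each closed point.
The lattice description is due to Vollaard, and moduli spaces of this kind are used in \cite{VW, HTX, LTXZZ}.
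The study of automorphic bundles, conormal bundles and intersection numbers on these curves goes back to
de Shalit--Goren \cite{dSG16, dSG17}. We prove everything that we need about $\cC$.

\subsection{The exotic congruence}
Two steps remain, and both can be shortened.

The first is to decompose the sections of a line bundle on the Fermat curve. In \cite{sonne} this is deduced
from a more general character computation, which uses Doty's theorem \cite{doty}, Steinberg's tensor product
theorem and Klimyk's formula. We obtain the required exact sequence by reducing polynomials
modulo the $p$-th powers of the variables.

The second is to show that restriction to $\cC$ is injective. In \cite{sonne} this uses three partial Hasse
invariants on strata of the flag Shimura variety, whose divisors are computed through the theory of $G$-zips.
We stay on the surface, where the Kodaira--Spencer isomorphism turns a modular form into a
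polynomial function on each tangent plane. As in \cite[\S6.2]{sonne}, a form in the kernel vanishes at the
points where $p+1$ branches of $\cC$ meet. We show that its linear term vanishes there as well, and
conclude by comparing degrees.

\subsection{Contents of the paper}
In \S\ref{sect:dieudonne} we prove two lemmas on lattices. In \S\ref{sect:shimura} we fix definitions and state
two standard facts about $\Sh_K$. We construct $\cC$ in \S\ref{sect:JL} and compute the global sections
in \S\ref{sect:sections}. Injectivity and Theorem \ref{thm:main} are proved in \S\ref{sect:congruence}.
No result of \cite{sonne} is used in the proof.

\subsection{Statement of AI use}
This paper was written by an AI model.

\subsection{Notation}
All schemes are over $\F$, and points are closed points. We write $\Zb$ for the Witt vectors of $\F$ and
$\sigma$ for their Frobenius. The two embeddings $\cO_E \to \Zb$ are $\tau_0$ and $\tau_1$, and a
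subscript $\tau_j$ denotes the corresponding isotypic part. For a vector space $H$, we let $\PP(H)$ be the
space of lines in $H$. Powers of line bundles are tensor powers.

\section{Dieudonn\'e theory} \label{sect:dieudonne}

\subsection{Isotropic lines} \label{sect:forms}
Let $h$ be a non-degenerate form on a finite-dimensional $\F$-vector space, linear in the first variable and
$\sigma$-linear in the second. Lang's theorem \cite[Theorem 10.1]{steinberg} says that every invertible
matrix can be written as $g^t g^{(p)}$. Hence $h(u,v) = \sum u_j v_j^p$ in a suitable basis.

In dimension $2$ there are therefore exactly $p+1$ isotropic lines. In dimension $3$ the isotropic lines form
the Fermat curve of degree $p+1$. For such a line $\ell$, put $\ell^\perp := \{u : h(u,\ell) = 0\}$, and call
$\ell$ \textit{special} if also $h(\ell, \ell^\perp) = 0$. Since $h(u,v)^p = \sum v_j^{p^2} u_j^p$, the
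special lines are the $\F_{p^2}$-points of the Fermat curve. There are $p^3+1$ of them.

\subsection{Lattices} \label{sect:lattices}
Let $A'/\F$ be an abelian threefold with an $\cO_E$-action of signature $(3,0)$ and a compatible prime-to-$p$
quasi-polarization $\theta'$. Let $D(A')$ be its contravariant Dieudonn\'e module, and write
$D(A')[1/p] = N_{\tau_0} \oplus N_{\tau_1}$. The operators $F$ and $V$ exchange the two summands. The polarization
gives a perfect alternating pairing on $D(A')$, for which both summands are isotropic and
$\langle Fu, v \rangle = \sigma \langle u, Vv \rangle$. Multiplying $\theta'$ by a scalar divides the pairing by that scalar.

On $N_{\tau_0}$ we put $h(u,v) := \langle u, V^{-1} v \rangle$. For a lattice $M \subseteq N_{\tau_0}$, let
$M^* \subseteq N_{\tau_1}$ be its dual under $\langle \cdot, \cdot \rangle$, and put
\[
  M^\vee := VM^* = \{ v \in N_{\tau_0} : h(M,v) \subseteq \Zb \}.
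\]
The operation $M \mapsto M^\vee$ reverses inclusions and preserves their colengths. The $\cO_E$-stable
lattices that are self-dual for $p^{-e} \langle \cdot, \cdot \rangle$ are those of the form $M \oplus p^e M^*$.
The next two lemmas are variants of results in \cite{vollaard}.

\begin{lemma} \label{lem:stable}
  The lattice $D = M \oplus p^e M^*$ is stable under $F$ and $V$ if and only if
  $pM \subseteq p^e M^\vee \subseteq M$. In that case the $\tau_0$-part of its Hodge filtration $VD/pD$ is
  $p^e M^\vee / pM$.
\end{lemma}
\begin{proof}
  The first inclusion says that $FM \subseteq p^e M^*$, and the second that $V(p^e M^*) \subseteq M$.
  By adjointness of $F$ and $V$, these are equivalent to $VM \subseteq p^e M^*$ and $F(p^e M^*) \subseteq M$
  respectively. The last claim is the definition of $M^\vee$.
\end{proof}

Accordingly, we say that a lattice $\Lambda \subseteq N_{\tau_0}$ has \textit{type $(3,0)$} if $\Lambda^\vee = \Lambda$,
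and we attach to it the Dieudonn\'e module $\Lambda \oplus \Lambda^*$. An example is $D(A')_{\tau_0}$.
For such a lattice, $h$ induces a non-degenerate form on $\Lambda / p\Lambda$.
We say that $M$ has \textit{type $(2,1)$} if $pM^\vee \subseteq M \subseteq M^\vee$ and $\dim M^\vee / M = 2$,
and we attach to it the Dieudonn\'e module $M \oplus pM^*$. If $M \subseteq \Lambda$, then
$pM^\vee \subseteq \Lambda^\vee$, and so $M \oplus pM^* \subseteq \Lambda \oplus \Lambda^*$.

\begin{lemma} \label{lem:lattices}
  Let $\Lambda$ have type $(3,0)$.
  \begin{enumerate}[(i)]
    \item The map $M \mapsto \ell := pM^\vee / p\Lambda$ is a bijection from the lattices $M \subseteq \Lambda$ of type
      $(2,1)$ to the isotropic lines in $\Lambda / p\Lambda$. Moreover, $M / p\Lambda = \ell^\perp$.
    \item If $\ell$ is special, then $M$ is contained in $p+1$ distinct lattices of type $(3,0)$.
  \end{enumerate}
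\end{lemma}
\begin{proof}
  (i) For any lattice $M \subseteq \Lambda$, the two inclusions $M \subseteq \Lambda \subseteq M^\vee$ have the same colength.
  So $M^\vee / M$ has length $2$ exactly when $M$ is the preimage of a plane $P \subseteq \Lambda / p\Lambda$. In that
  case $\ell = pM^\vee / p\Lambda$ is the line $\{v : h(P,v) = 0\}$, so $P = \ell^\perp$. The remaining condition
  $pM^\vee \subseteq M$ says that $\ell \subseteq \ell^\perp$.

  (ii) We have $h(M, M^\vee) \subseteq \Zb$ by definition, and $h(M^\vee, M) \subseteq \Zb$ because $\ell$ is special.
  Since $pM^\vee \subseteq M$, the form $ph$ is integral on $M^\vee$, and it induces an $\F$-valued form on the plane $M^\vee / M$.
  This form is non-degenerate, because $h(u, M^\vee) = \langle u, M^* \rangle$ is integral only for $u \in M$.
  Let $\Lambda_1 / M$ be any of its $p+1$ isotropic lines. Then $\Lambda_1 \subseteq \Lambda_1^\vee$. Both lattices have
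  colength $1$ in $M^\vee$, so they are equal.
\end{proof}

\section{Unitary Shimura varieties} \label{sect:shimura}

\subsection{The moduli spaces}
Let $U$ and $U'$ be skew-Hermitian $E$-spaces of signatures $(2,1)$ and $(3,0)$ that have self-dual lattices at $p$.
Let $G$ and $G'$ be their similitude groups. As the dimension is odd, we can fix a similitude
$U \otimes \adfp \cong U' \otimes \adfp$, which identifies $G(\adfp)$ with $G'(\adfp)$. Let $K^p$ be a sufficiently
small compact open subgroup of this group. Let $K$ and $K'$ be its products with the hyperspecial subgroups at $p$.

The scheme $\Sh_K$ classifies, up to prime-to-$p$ quasi-isogeny, tuples $(A, \iota, \theta, \eta)$ consisting of
\begin{enumerate}[(i)]
  \item an abelian scheme $A$ of relative dimension $3$;
  \item an action $\iota : \cO_E \to \End(A) \otimes \Z_{(p)}$ for which $\Lie(A)_{\tau_0}$ has rank $2$;
  \item a prime-to-$p$ quasi-polarization $\theta$, given up to $\Z_{(p)}^\times$, whose Rosati involution induces
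    conjugation on $\cO_E$;
  \item a level structure $\eta$, that is, a monodromy-invariant $K^p$-orbit of $E$-linear similitudes from
    $U \otimes \adfp$ to the rational prime-to-$p$ Tate module.
\end{enumerate}
It is a smooth quasi-projective surface \cite[\S5]{kottwitz}. Replacing rank $2$ by rank $3$ gives the finite reduced
scheme $\Shp$. This is non-empty, as one sees from the cube of an elliptic curve with complex multiplication by $\cO_E$.
The group $G(\adfp)$ acts on both towers, as $K^p$ varies, by changing $\eta$.

\subsection{Automorphic vector bundles}
On $\Sh_K$, let $\cH$ be the $\tau_0$-part of $\cH^1_{dR}$ of the universal abelian scheme. Let
$\omega \subseteq \cH$ be its Hodge subbundle, of rank $2$, and put $\cQ := \cH / \omega$. Let $\delta$ be the
multiplier line bundle. It has a generator $[\theta]$ for each choice of $\theta$, subject to $[c\theta] = c[\theta]$,
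so that the polarization pairing takes values canonically in $\delta$. For $a \ge b$ we put
\[
  \omega(a,b,c,d) := \Sym^{a-b} \omega \otimes (\det \omega)^b \otimes \cQ^c \otimes \delta^d.
\]
On $\Shp$ we define $\cH'$ and $\delta$ in the same way. Their bases form a $\GL_3 \times \mathbb{G}_m$-torsor, and
$\omega'(\rho)$ is the vector bundle associated with this torsor and the representation $\rho$. Thus
$\cH' = \omega'(W(1,0,0,0))$ and $\delta = \omega'(W(0,0,0,1))$.

\subsection{Two standard facts}
\begin{enumerate}
  \item[(F1)] The Gauss--Manin connection induces the Kodaira--Spencer isomorphism
    $\KS : T_{\Sh_K} \xrightarrow{\sim} \mathcal{H}om(\omega, \cQ)$. Dually,
    $\Omega^1_{\Sh_K} \cong \omega \otimes \cQ^{-1}$. See \cite[\S1.4]{dSG17} or \cite[\S2.3.5]{lan}.
  \item[(F2)] The group $G(\adfp)$ acts transitively on $\varprojlim_{K^p} \pi_0(\Sh_K)$. For the complex Shimura variety this is
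    \cite[Lemma 2.2.5]{kisin}. That variety is the whole complex fiber of the moduli space \cite[\S\S7--8]{kottwitz}, and
    smooth compactifications identify the connected components of the geometric fibers \cite[\S6.4.1]{lan}.
\end{enumerate}

\section{Geometric Jacquet--Langlands} \label{sect:JL}

\subsection{The family of isogenies}
Fix a point $y = (A', \iota', \theta', \eta')$ of $\Shp$. Consider the $\cO_E$-stable finite locally free subgroup schemes
$\Gamma \subseteq A'[p]$ of order $p^3$ that are isotropic for the Weil pairing. They are parametrized by a closed
subscheme of the Hilbert scheme of $A'[p]$, which is projective. Let $\phi : A' \to A := A'/\Gamma$ be the universal quotient.
The abelian scheme $A$ inherits an $\cO_E$-action and a level structure. Since $\Gamma$ is maximal isotropic, $A$ also has a
prime-to-$p$ quasi-polarization $\theta$ with $\phi^* \theta = p\theta'$.

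Let $\cC_y$ be the open and closed locus where $A$ has signature $(2,1)$, with its \textit{reduced} structure. Put
$\cC := \bigsqcup_y \cC_y$. The abelian schemes $A$ and $A'$ define maps $i : \cC \to \Sh_K$ and $\pi : \cC \to \Shp$.
We often omit $i^*$ and $\pi^*$ from the notation for bundles, and we identify the two pullbacks of $\delta$ by
$[\theta] \mapsto [\theta']$.

Let $\Lambda = D(A')_{\tau_0}$, so that $\cH'_y = \Lambda / p\Lambda$. By Dieudonn\'e theory, $A \mapsto \phi^* D(A)$ identifies
the points of $\cC_y$ with the $\cO_E$-stable Dieudonn\'e lattices in $D(A')$ that have signature $(2,1)$ and are self-dual for
$p^{-1} \langle \cdot, \cdot \rangle$. By Lemma \ref{lem:stable}, these correspond to the lattices $M \subseteq \Lambda$ of type $(2,1)$.

Let $\psi : A \to A'$ be the isogeny with $\psi \phi = p$. At the point given by $M$ we have $\cH = M/pM$ and
$\omega = pM^\vee / pM$. The maps $\phi^* : \cH \to \cH'$ and $\psi^* : \cH' \to \cH$ are induced there by the inclusion
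$M \subseteq \Lambda$ and by $p : \Lambda \to M$. By Lemma \ref{lem:lattices}(i), each step of the chain
\[
  pM \subseteq p\Lambda \subseteq pM^\vee \subseteq M \subseteq \Lambda
\]
has colength $1$. So $\phi^*$, $\phi^*|_\omega$ and $\psi^*$ have constant ranks $2$, $1$ and $1$. Because $\cC$ is reduced, their kernels
and images are subbundles, and inclusions between subbundles can be checked at points. We obtain line subbundles
\[
  \cF := \ker \phi^* \subseteq \omega \qquad \text{and} \qquad \ell := \phi^*(\omega) \subseteq \cH',
\]
with fibers $p\Lambda / pM$ and $pM^\vee / p\Lambda$, and isomorphisms
\begin{equation} \label{eq:three}
  \phi^* : \omega / \cF \xrightarrow{\sim} \ell, \qquad
  \phi^* : \cQ \xrightarrow{\sim} \ell^\perp / \ell, \qquad
  \psi^* : \cH' / \ell^\perp \xrightarrow{\sim} \cF.
\end{equation}

\subsection{Identification with the Fermat curve}
We call $x \in \cC$ \textit{special} if the line $\ell_x$ is special.

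\begin{proposition} \label{prop:curve}
  \begin{enumerate}[(i)]
    \item The map $\ell : \cC_y \to \PP(\cH'_y)$ is an isomorphism onto the Fermat curve of isotropic lines.
    \item The map $i$ is injective on tangent spaces. Under \textup{(F1)}, its conormal bundle
      $\cN := \ker(i^* \Omega^1_{\Sh_K} \to \Omega^1_\cC)$ is $\cF \otimes \cQ^{-1}$.
    \item If $x$ is special, there are $p+1$ points of $\cC$ above $i(x)$ whose tangent lines have distinct images in $T_{i(x)} \Sh_K$.
    \item The image of $i$ meets every connected component of $\Sh_K$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Let $v$ be a tangent vector at $x \in \cC_y$. If $di(v) = 0$, then $A$ is constant along $v$. By rigidity of homomorphisms
  of abelian schemes, $\phi$ is then constant too. Hence so is its kernel $\Gamma$, and $v = 0$.

  The map $\phi^*$ commutes with the Gauss--Manin connections, and $A'$ is constant on $\cC_y$. Therefore
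  \[
    \phi^* \circ \KS(di(v)) = d\ell(v) \circ \phi^* \quad \text{as maps } \omega_x \to \cH'_y / \ell_x,
  \]
  where $d\ell(v) \in \Hom(\ell_x, \cH'_y / \ell_x)$. On the left, $\phi^*$ is injective on $\cQ_x$ by \eqref{eq:three}.
  It follows that $\KS(di(v))$ kills $\cF_x$, and that $d\ell(v) = 0$ implies $di(v) = 0$ and so $v = 0$.

  Thus the proper map $\ell$ is injective on tangent vectors. By Lemma \ref{lem:lattices}(i) it is injective on points, so it is a
  closed immersion, and its image is the set of isotropic lines. Both schemes are reduced, which proves (i).
  Now $\cN$ is a line subbundle, and we have just seen that it contains the line subbundle $\cF \otimes \cQ^{-1}$. This proves (ii).

  For (iii), let $x$ correspond to $M$, and let $\Lambda_1 \supseteq M$ be one of the lattices in Lemma \ref{lem:lattices}(ii).
  The inclusion $M \oplus pM^* \subseteq \Lambda_1 \oplus \Lambda_1^*$ comes from an isogeny $\phi_1 : A'_1 \to A_x$.
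  Equipped with $p^{-1} \phi_1^* \theta$ and the induced action and level structure, $A'_1$ is a point of $\Shp$. So $\phi_1$
  is a point of $\cC$ above $i(x)$, and the fiber of $\cF$ there is $p\Lambda_1 / pM$. These $p+1$ lines are distinct. By (ii), so
  are the tangent lines.

  Finally, $i$ is a $G(\adfp)$-equivariant map between non-empty towers, so (iv) follows from (F2).
\end{proof}

\subsection{The automorphic line bundles}
By Proposition \ref{prop:curve}(i) we have $\ell = \cO(-1)$. The form $h$ is a perfect pairing
$\cH' \otimes \cH'^{(p)} \to \delta$. It identifies $\cH' / \ell^\perp$ with $\ell^{-p} \otimes \delta$. Writing
$\Delta := \det \cH'$, its determinant is an isomorphism
\begin{equation} \label{eq:det}
  \Delta^{p+1} \cong \delta^3.
\end{equation}
The tensor product of the three line bundles in \eqref{eq:three} is $\Delta$. Hence
\begin{equation} \label{eq:bundles}
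  \omega / \cF \cong \cO(-1), \qquad \cF \cong \cO(p) \otimes \delta, \qquad
  \cQ \cong \cO(1-p) \otimes \Delta \otimes \delta^{-1}.
\end{equation}
In particular, $\cN \cong \cO(2p-1)$ on each $\cC_y$.

From now on we fix $\lambda = (a,b,b-2,d)$ with $0 \le k = a-b \le p-1$, and we put
\[
  n := 2p-2-k.
\]
Let $\Fil^j \subseteq i^* \omega(\lambda)$ be the subbundle obtained from $\cF^j \cdot \Sym^{k-j} \omega \subseteq \Sym^k \omega$,
with $\Fil^j = 0$ for $j > k$. Substituting \eqref{eq:bundles} into the definition of $\omega(\lambda)$ gives
\begin{equation} \label{eq:graded}
  \gr^j \cong \cO(n + j(p+1)) \otimes \Delta^{b-2} \otimes \delta^{d+2+j} \qquad (0 \le j \le k).
\end{equation}
For $j = 0$ we use \eqref{eq:det} to rewrite this as
\begin{equation} \label{eq:gr0}
  \gr^0 \cong \cO(n) \otimes \Delta^{p+b-1} \otimes \delta^{d-1}.
\end{equation}

\section{The global sections} \label{sect:sections}

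\begin{theorem} \label{thm:sections}
  There is a canonical exact sequence of vector bundles on $\Shp$
  \[
    0 \longrightarrow \omega'(W(\lambda_2)) \longrightarrow \pi_* \gr^0 \longrightarrow \omega'(L(\lambda_1)) \longrightarrow 0,
  \]
  in which the first term is to be read as $0$ if $k = p-1$.
\end{theorem}
\begin{proof}
  We work at a point $y$. Put $H := \cH'_y$ and $R := \Sym H^*$, and let $I \subseteq R$ be the ideal generated by the $p$-th powers
  of linear forms. In coordinates as in \S\ref{sect:forms}, we have $R = \F[T_1, T_2, T_3]$ and $I = (T_1^p, T_2^p, T_3^p)$.
  The curve $\cC_y$ is defined by $q = \sum T_j^{p+1}$, which lies in $I$. Since $\cC_y$ is a plane curve,
  $H^0(\cC_y, \cO(n)) = (R/qR)_n$. So we have an exact sequence, independent of the coordinates,
  \begin{equation} \label{eq:poly}
    0 \longrightarrow (I/qR)_n \longrightarrow H^0(\cC_y, \cO(n)) \longrightarrow (R/I)_n \longrightarrow 0.
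  \end{equation}
  We identify its outer terms as representations of $\GL(H) \times \GL(\delta_y)$.

  The right-hand term is well known to be irreducible (cf.\ \cite{doty}), for the following reason. It has a basis consisting of the
  monomials $T^\alpha$ of degree $n$ with all exponents at most $p-1$. These have distinct weights, so a non-zero
  subrepresentation contains some $T^\alpha$. Given another basis element $T^\beta$, choose $r, s$ with $\alpha_r < \beta_r$ and
  $\alpha_s > \beta_s$. The Lie algebra element $T_r\, \partial / \partial T_s$ sends $T^\alpha$ to a non-zero multiple of
  a basis element closer to $T^\beta$. Hence the subrepresentation contains every $T^\beta$. The highest weight is that of
  $T_2^{p-1-k} T_3^{p-1}$, so
  \[
    (R/I)_n = L(0,\ k+1-p,\ 1-p,\ 0).
  \]

  If $k = p-1$, then $n < p$ and $I_n = 0$. Otherwise put $m := n-p = p-2-k$. The map $u \mapsto h(u, \cdot)$ identifies
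  $H \otimes \delta_y^{-1}$ with $I_p$. A monomial of degree $n < 2p$ is divisible by at most one $T_j^p$, so multiplication
  gives $R_m \otimes I_p \cong I_n$. Thus $(I/qR)_n \otimes \delta_y$ is the cokernel of the map
  \[
    \Sym^{m-1} H^* \longrightarrow \Sym^m H^* \otimes H
  \]
  given by multiplication by the identity element of $H^* \otimes H$. That element is the equation of the flag variety in
  $\PP(H) \times \PP(H^*)$, and $H^1(\cO(m-1, 0)) = 0$ on this product. So the cokernel is the space of sections of $\cO(m,1)$ on
  the flag variety, which is by definition the dual Weyl module of highest weight $(1,0,-m)$. Hence
  \[
    (I/qR)_n = W(1,\ 0,\ k+2-p,\ -1).
  \]

  By \eqref{eq:gr0}, it remains to add $(p+b-1, p+b-1, p+b-1, d-1)$ to these two weights. The results are $\lambda_1$ and $\lambda_2$.
\end{proof}

\section{The exotic congruence} \label{sect:congruence}

\subsection{The Hecke algebra} \label{sect:hecke}
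Let $\Sigma$ be a finite set of primes different from $p$, outside of which $K^p$ is a product of hyperspecial subgroups.
Let $\mathbf{T}$ be the algebra generated by the spherical double cosets at the primes not in $\Sigma \cup \{p\}$.
For each of our bundles on $\Sh_K$, $\cC$ or $\Shp$, the direct limit over $K^p$ of the spaces of sections is a representation of
$G(\adfp)$. Its $K^p$-invariants are the sections at level $K^p$, and this defines the action of $\mathbf{T}$.

The group $G(\adfp)$ changes only the level structures. The maps of bundles in \S\S\ref{sect:JL}--\ref{sect:sections} do not involve
the level structures, and they are functorial for prime-to-$p$ quasi-isogenies and for rescaling of the polarizations.
So they induce $\mathbf{T}$-equivariant maps on sections.

\subsection{Injectivity of restriction}
Pulling back to $\cC$ and reducing modulo $\Fil^1$ gives a map
\[
  \res : H^0(\Sh_K, \omega(\lambda)) \longrightarrow H^0(\cC, \gr^0).
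\]
By (F1), the bundle $\omega(\lambda)$ is $\Sym^k \Omega^1_{\Sh_K}$ twisted by a line bundle. After trivializing that line bundle
near a point $s$, we may regard the fiber at $s$ as the space of homogeneous polynomials of degree $k$ on the plane $T_s \Sh_K$.
By Proposition \ref{prop:curve}(ii), the fiber of $\Fil^j$ at a point $x \in \cC$ above $s$ then consists of the polynomials that
vanish to order at least $j$ on the line $di(T_x \cC)$.

\begin{lemma} \label{lem:local}
  Let $f \in H^0(\Sh_K, \omega(\lambda))$ and $j \in \{1,2\}$, and suppose that $i^* f$ is a section of $\Fil^j$.
  Then $f$ vanishes to order at least $j$ at the image $s$ of every special point.
\end{lemma}
\begin{proof}
  By Proposition \ref{prop:curve}(iii), there are $p+1$ branches of $\cC$ through $s$ with pairwise non-proportional tangent vectors
  $t_0, \dots, t_p \in T_s \Sh_K$. The binary form $f(s)$ has degree $k < p+1$ and vanishes at every $t_r$, so $f(s) = 0$.

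  Now let $j = 2$. The linear term of $f$ at $s$ is a polynomial
  \[
    g(u,v) = u_1 g_1(v) + u_2 g_2(v) \qquad (u, v \in T_s \Sh_K),
  \]
  where $u$ is the direction of differentiation and $g_1, g_2$ have degree $k$. The derivative of a section of a subbundle, taken at a zero of
  that section, lies in the subbundle. Hence $g(t_r, \cdot)$ has a double zero at $t_r$. In particular, the binary form $g(v,v)$
  vanishes at every $t_r$. Its degree is $k+1 < p+1$, so $v_1 g_1 + v_2 g_2 = 0$. This means that
  \[
    g(u,v) = (u_1 v_2 - u_2 v_1)\, g_0(v)
  \]
  for a form $g_0$ of degree $k-1$ (with $g_0 = 0$ if $k = 0$). For $u = t_r$, the first factor has only a simple zero at $v = t_r$.
  Therefore $g_0(t_r) = 0$ for every $r$, and so $g_0 = 0$.
\end{proof}

\begin{proposition} \label{prop:injective}
  If $(p,k) \ne (3,1)$, then $\res$ is injective.
\end{proposition}
\begin{proof}
  Suppose that $\res(f) = 0$, so that $i^* f$ is a section of $\Fil^1$.

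  We first show that $i^* f = 0$. If $k = 0$, then $\Fil^1 = 0$, so we may assume $k \ge 1$.
  The bundle $\cO(m)$ has degree $m(p+1)$ on $\cC_y$, and $\cC_y$ has $(p+1)(p^2-p+1)$ special points. So a section of $\cO(m)$
  that vanishes to order at least $j$ at every special point is zero whenever $m < j(p^2-p+1)$.

  By Lemma \ref{lem:local}, $i^* f$ vanishes at every special point. By \eqref{eq:graded}, its image in $\gr^1$ is a section of
  $\cO(3p-1-k)$. The inequality $3p-1-k < p^2-p+1$ is equivalent to $(p-2)^2 + k > 2$, which holds because $(p,k) \ne (3,1)$.
  So $i^* f$ is a section of $\Fil^2$. By Lemma \ref{lem:local} again, it vanishes to order at least $2$ at every special point.
  On $\cC_y$, every graded piece is of the form $\cO(m)$ with
  \begin{equation} \label{eq:bound}
    m \le n + k(p+1) = pk + 2p - 2 \le (p-1)(p+2).
  \end{equation}
  Since $(p-1)(p+2) < 2(p^2-p+1)$, the images of $i^* f$ in $\gr^2, \dots, \gr^k$ vanish in turn. Thus $i^* f = 0$.

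  We now show that $f = 0$. Let $Z := i(\cC)$ with its reduced structure. It is a divisor on the smooth surface $\Sh_K$,
  so its ideal $\cI$ is invertible. Differentiation defines a map of line bundles $i^* \cI \to \cN$, $t \mapsto dt$.
  This map is non-zero on each $\cC_y$, because $Z$ is generically smooth. Let $t$ be a local equation of $Z$ at the image of a special
  point. The leading term of $t$ vanishes on $p+1$ distinct tangent lines, so it has degree at least $p+1$. Hence $dt$
  vanishes there to order at least $p$, and
  \[
    \deg \big( i^* \cI |_{\cC_y} \big) \le (p+1)(2p-1) - p(p^3+1) = -(p^2-1)^2.
  \]
  By \eqref{eq:bound}, each $\gr^j$ has degree at most $(p^2-1)(p+2)$ on $\cC_y$, which is less than $(p^2-1)^2$ as $p \ge 3$.
  It follows that
  \[
    H^0\big(\cC, i^*(\cI^r \otimes \omega(\lambda))\big) = 0 \qquad \text{for all } r \ge 1.
  \]
  Since $Z$ is reduced, a section of a vector bundle $\mathcal{E}$ whose pullback to $\cC$ vanishes is a section of $\cI \otimes \mathcal{E}$.
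  Starting from $i^* f = 0$, we see by induction that $f$ is a section of $\cI^r \otimes \omega(\lambda)$ for every $r$.
  So $f$ is zero on each connected component that meets $Z$. By Proposition \ref{prop:curve}(iv), $f = 0$.
\end{proof}

\begin{remark}
  The proposition fails for $(p,k) = (3,1)$. Verschiebung on $\omega$ is a non-zero form of weight $(0,-1,-p,p)$, called
  $\mathrm{ha}_{21}$ in \cite{sonne}. For $p = 3$ this weight is irregular with $k = 1$. The image of the form under $\res$ is the restriction of
  Verschiebung to $\cF = \psi^* \cH'$, which is zero because Verschiebung kills $\cH'$.
\end{remark}

\subsection{The congruence}
\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $f \in H^0(\Sh_K, \omega(\lambda))$ be an eigenvector for $\mathbf{T}$. By Proposition \ref{prop:injective} and \S\ref{sect:hecke},
  $\res(f)$ is a non-zero element of $H^0(\Shp, \pi_* \gr^0)$ with the same eigensystem. We apply Theorem \ref{thm:sections}.
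  If the image of $\res(f)$ in $H^0(\Shp, \omega'(L(\lambda_1)))$ is non-zero, the eigensystem appears there.
  Otherwise $k \le p-2$, and $\res(f)$ is an eigenvector in $H^0(\Shp, \omega'(W(\lambda_2)))$.
\end{proof}

\begin{remark} \label{rmk:twist}
  We end by checking the multiplier twists independently. For $\mu = (\mu_1, \mu_2, \mu_3, \mu_4)$, put
  $w(\mu) := \mu_1 + \mu_2 + \mu_3 + (p+1)\mu_4$. Let $z \in \cO_E$ be prime to $p$ and sufficiently close to $1$ at the primes
  in $\Sigma$. As a central element of $G(\adfp)$, it acts through an element of $\mathbf{T}$. The quasi-isogeny $\iota(z)$ identifies
  $(A, \eta)$ with $(A, \eta z)$. It acts on $\cH$ and $\cH'$ by $\tau_0(z)$, and on $\delta$ by $\tau_0(z)^{p+1}$.
  So, on either Shimura variety, $z$ acts on forms of weight $\mu$ by $\tau_0(z)^{-w(\mu)}$.

  The reduction of $\tau_0(z)$ can be any element of $\F_{p^2}^\times$. Hence two weights can share an eigensystem only if their values of $w$ agree
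  modulo $p^2-1$. The weights in Theorem \ref{thm:main} satisfy $w(\lambda_1) = w(\lambda_2) = w(\lambda)$.
  Raising their last coordinates by $3$ would change $w$ by $3(p+1)$, which is not divisible by $p^2-1$ for odd $p$.
\end{remark}

\end{document}
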